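\documentclass[12pt,leqno]{amsart}

\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
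\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Linf}{{\rm L}^\infty}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\NC}{{\rm NC}}
\newcommand{\Kr}{{\rm Kr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title{Free wreath products by arbitrary compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized free wreath product $\GG\wr_{*,\beta}\HH$ of Fima and Troupel for arbitrary compact quantum groups $\GG,\HH$ and an arbitrary action $\beta$ of $\HH$ on a finite dimensional C*-algebra. Every mixed Haar moment is a sum over non-crossing partitions to which $\GG$ and $\HH$ contribute separately. Outside three degenerate cases, the von Neumann algebra and the reduced C*-algebra have the same explicit finite dimensional center, and their central summands are full prime factors and simple selfless C*-algebras, respectively. This extends two theorems of Fima and Qiu.
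\end{abstract}

\maketitle

\section{Introduction}

\noindent Woronowicz's compact quantum groups \cite{Wo98} give finite objects more symmetries than they have classically, as Wang's quantum permutation groups $S_N^+$ show \cite{Wa98}. To describe the quantum symmetries of $N$ disjoint copies of a connected graph, Bichon defined the free wreath product $\GG\wr_*S_N^+$ \cite{Bi04}. Fima and Pittau replaced $S_N^+$ by a quantum automorphism group \cite{FP16}. Fima and Troupel \cite{FT25} then attached a compact quantum group
$$\WW=\GG\wr_{*,\beta}\HH$$
to any compact quantum groups $\GG,\HH$ and any action $\beta$ of $\HH$ on a finite dimensional C*-algebra $B$. The C*-algebra $C(\WW)$ is generated by $C(\HH)$ and the coefficients of a $*$-homomorphism $\rho:C(\GG)\to B\ot C(\WW)$ whose range commutes with $\beta(B)$.

\medskip

\noindent Fima and Qiu \cite{FQ25} studied the case of a finite quantum group $\HH=K$ acting on $C(K)$ by comultiplication. Their Theorem A writes $C(\WW)$ as a smash product and expresses the Haar state through the free cumulants of $h_\GG$ and the moments of $h_K$. Their Theorem B assumes that $K=\widehat\Lambda$ for a non-trivial finite group $\Lambda$, that $\GG$ is of Kac type, and that $\Linf(\GG)$ is a diffuse factor. It states that $\Linf(\WW)$ and $C_r(\WW)$ then have center $\C[\Zcal(\Lambda)]$, and that their central summands are full ${\rm II}_1$-factors and simple C*-algebras with a unique trace.

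\medskip

\noindent For other actions the known results are partial. In \cite{FT25}, which extends \cite{FT24}, the Haar state is obtained from conditional expectations. Factoriality is proved there for $2$-ergodic actions with $\GG$ and $\HH$ infinite, together with primeness and absence of Cartan subalgebras when $\dim B\geq3$. The lack of a combinatorial Haar formula for general actions is pointed out in \cite{Qi26}. Simplicity results for free wreath products by quantum automorphism groups appear in \cite{Le14,FP16}. Amrutam, Chen and Wasilewski \cite{ACW26} recently proved selflessness, in the sense of Robert \cite{Ro25}, for $\widehat\Gamma\wr_*{\rm Aut}^+(B,\psi)$ when $\psi$ is the canonical trace, $\dim B\geq5$ and $\Gamma$ is a non-trivial finitely generated group with rapid decay.

\medskip

\noindent We extend both theorems of \cite{FQ25} to general $\GG$, $\HH$ and $\beta$. The action need be neither ergodic nor faithful. View $B\subset M_N$ as an algebra of block diagonal matrices, write $\rho(a)=\sum e_{ij}\ot\nu_{ij}(a)$, and consider the finite dimensional C*-algebra
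$$\Dcal=\Span\,(\Zcal(B)\ot1)\beta(B)\subset M_N\ot\Pol(\HH).$$
In Section \ref{SecAmalgam} we give an explicit state $\omega$ on $M_N$, with diagonal density $(R_i)$, and an explicit conditional expectation $E$ onto $\Dcal$ preserving $\varphi=\omega\ot h_\HH$. We denote by $\kappa_\pi^{h_\GG}$ the free cumulants of $h_\GG$, by $\Kr(\pi)$ the Kreweras complement of $\pi$, and by $E_\sigma$ the map which applies $E$ to each block of $\sigma$.

\begin{mainthm}\label{ThmA}
For all $\GG$, $\HH$ and $\beta$,
$$M_N\ot C(\WW)\simeq\bigl(M_N\ot C(\HH)\bigr)\underset{\Dcal}{*}\bigl(\Dcal\ot C(\GG)\bigr),$$
and the same holds for the reduced C*-algebras and the von Neumann algebras. For $a_k\in\Pol(\GG)$ and $b_k\in\Pol(\HH)$,
\begin{equation}\label{EqMoments}
h_\WW\bigl(\nu_{i_1j_1}(a_1)b_1\cdots\nu_{i_nj_n}(a_n)b_n\bigr)=\sum_{\pi\in\NC(n)}\kappa_\pi^{h_\GG}(a_1,\dots,a_n)\,\Theta(\pi),
\end{equation}
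where the numbers
$$\Theta(\pi)=R_{i_1}^{-1}\,\varphi\bigl(E_{\Kr(\pi)}(e_{j_1i_2}\ot b_1,\,e_{j_2i_3}\ot b_2,\dots,e_{j_ni_1}\ot b_n)\bigr)$$
do not depend on $\GG$.
\end{mainthm}

\noindent For an ergodic action and $b_1=\dots=b_{n-1}=1$, the number $\Theta(\pi)$ is a product over the blocks of $\pi$. Thus the formula of \cite{FQ25} persists for every ergodic action (Corollary \ref{CorErgodic}). The interlaced $b_k$ are nevertheless needed in general (Proposition \ref{PropSmash}).

\medskip

\noindent To state the second theorem, put $|\GG|=\dim C(\GG)\in\{1,2,\dots,\infty\}$ and
$$r=\dim\{z\in\Zcal(B):\beta(z)=z\ot1\},\qquad\Zcal_\beta=\{c\in\Zcal(\Pol(\HH)):1\ot c\in\Dcal\}.$$
Note that $r=1$ for ergodic actions, and that $\Zcal_\beta$ is a finite dimensional commutative C*-algebra which does not depend on $\GG$.

\begin{mainthm}\label{ThmB}
Assume that
\begin{equation}\label{EqHyp}
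\frac1{|\GG|}+\frac1{r|\HH|}<1.
\end{equation}
Then $\Zcal(\Linf(\WW))=\Zcal(C_r(\WW))=\Zcal_\beta$. For every minimal projection $p\in\Zcal_\beta$, the following holds.
\begin{enumerate}
\item $\Linf(\WW)p$ is a full prime factor without Cartan subalgebra, and $C_r(\WW)p$ is simple and selfless.
\item If $\GG$ and $\HH$ are of Kac type, then $\Linf(\WW)p$ is of type ${\rm II}_1$, and $C_r(\WW)p$ has a unique trace, stable rank one and strict comparison.
\item Otherwise, $\Linf(\WW)p$ is of type ${\rm III}_\lambda$ with $0<\lambda\leq1$, and $C_r(\WW)p$ is purely infinite.
\end{enumerate}
\end{mainthm}

\noindent Theorem \ref{ThmVN} also computes Connes' $T$-invariant, which determines $\lambda$. Condition \eqref{EqHyp} fails in exactly three cases, none of which can be included. If $|\GG|=1$ then $\WW=\HH$. If $r|\HH|=1$ then $\WW=\GG$. If $|\GG|=r|\HH|=2$ then $\Linf(\WW)$ is of type ${\rm I}$ with infinite dimensional center (Remark \ref{RmkSharp}). For the family of \cite{FQ25} we obtain the following.

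\begin{maincor}\label{CorC}
Let $\GG$ be a non-trivial compact quantum group and $K$ a non-trivial finite quantum group, not both equal to $\mathbb Z_2$. Then Theorem \ref{ThmB} applies to $\GG\wr_{*,\Delta_K}K$, and the center is the largest central Hopf subalgebra of $C(K)$. For $K=\widehat\Lambda$ it is $\C[\Zcal(\Lambda)]$.
\end{maincor}

\noindent The isomorphism in Theorem \ref{ThmA} is a variant of the block decomposition of \cite{FT25}, and of the matrix picture of universal quantum homomorphisms in \cite{FMP24}. Including $\Zcal(B)\ot1$ in the amalgam lets us treat all blocks at once. To prove Theorem \ref{ThmB} we cut by a minimal projection of $\Dcal$, in the spirit of Dykema's compression arguments \cite{Dy93,Dy99}. The corner is a free product over $\C$, one of whose factors is $C_r(\GG)$. The main point is that, under \eqref{EqHyp}, this free product always satisfies Avitzour's condition \cite{Av82}. Known theorems on free products then apply to every corner.

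\section{Preliminaries}

\noindent As in \cite{FT25}, the C*-algebras of our compact quantum groups are separable. We write $M_N=M_N(\C)$.

\medskip

\noindent Let $\phi$ be a faithful normal state on a von Neumann algebra $\Ncal$, with modular group $\sigma^\phi$ and centralizer $\Ncal^\phi$. A non-zero $x\in\Ncal$ is an \emph{eigenvector} with \emph{eigenvalue} $\lambda>0$ if $\sigma_t^\phi(x)=\lambda^{it}x$ for all $t$. In that case $\phi(xx^*)=\lambda\phi(x^*x)$.

\medskip

\noindent Let $A\subset\Ncal$ be a non-zero C*-subalgebra with unit $1_A\in\Ncal^\phi$. We denote by $\ell(A)$ the supremum of the cardinalities of families of unitaries of $A$ which lie in $\Ncal^\phi$ and are pairwise orthogonal for $\langle u,v\rangle=\phi(u^*v)$. If $1_A=q_1+\dots+q_k$ with non-zero projections $q_i\in A\cap\Ncal^\phi$, then taking sums of unitaries gives
\begin{equation}\label{EqSum}
\ell(A)\geq\min_i\ell(q_iAq_i).
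\end{equation}

\subsection{Generalities on compact quantum groups}

We refer to \cite{NT13}. Let $\HH$ be a compact quantum group, with Hopf $*$-algebra $\Pol(\HH)$, universal C*-algebra $C(\HH)$, Haar state $h_\HH$ and Woronowicz characters $f_z$. The modular group of $h_\HH$ is $\sigma_t^\HH=(f_{it}\ot\id\ot f_{it})(\Delta\ot\id)\Delta$. Write a unitary representation $u=(u_{ij})$ in a basis where $Q_u=(\id\ot f_1)(u)$ is diagonal, with entries $q_i>0$. Then
\begin{equation}\label{EqModular}
\sigma_t^\HH(u_{ij})=(q_iq_j)^{it}u_{ij},\qquad\sum_ju_{ij}u_{ij}^*=1=\sum_jq_iq_j^{-1}u_{ij}^*u_{ij}.
\end{equation}
One has $Q_{u\ot v}=Q_u\ot Q_v$ and $\Tr(Q_u)=\Tr(Q_u^{-1})$, and $\HH$ is of Kac type if and only if $Q_u=1$ for all $u$.

\medskip

\noindent If $\HH$ is finite, it is of Kac type and $C(\HH)=\bigoplus_\mu\Lcal(H_\mu)$, where the $H_\mu$ are the irreducible $C(\HH)$-modules. With $d_\mu=\dim H_\mu$, the Haar state is $|\HH|^{-1}\sum_\mu d_\mu\Tr_{H_\mu}$, the \emph{standard trace} of this C*-algebra.

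\begin{lemma}\label{LemEigen}
If $\HH$ is not of Kac type and $p\in\Linf(\HH)$ is a non-zero central projection, then $\sigma^\HH$ has infinitely many eigenvalues on $\Linf(\HH)p$.
\end{lemma}

\begin{proof}
Fix $u$ and $i$, and put $m_j=h_\HH(u_{ij}u_{ij}^*p)=q_iq_j\,h_\HH(u_{ij}^*u_{ij}p)$. By \eqref{EqModular},
$$\sum_jm_j=h_\HH(p)=\sum_jq_j^{-2}m_j.$$
Hence some $j$ has $m_j>0$ and $q_j\geq1$, so $u_{ij}p$ is an eigenvector with eigenvalue at least $q_i$. Taking tensor powers of a representation with $Q_u\neq1$ makes $q_i$ arbitrarily large.
\end{proof}

\noindent The next lemma rests on three known results. First, $\Linf(\HH)$ is diffuse when $\HH$ is infinite, by \cite[Theorem 3.4]{DKSS18} and \cite[Theorem 6.1]{KS22}. Second, a unital C*-algebra $A$ with a tracial state $\tau$ contains a Haar unitary whenever $\pi_\tau(A)''$ is diffuse \cite{Th24}. Third, every finite dimensional C*-algebra has an orthonormal basis of unitaries for its standard trace \cite{CKP23}.

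\begin{lemma}\label{LemUnitaries}
Let $\HH$ be a compact quantum group.
\begin{enumerate}
\item Suppose that $\HH$ is infinite. Let $\omega$ be a faithful state on $M_N$ and $e\in M_N\ot C_r(\HH)$ a non-zero projection in the centralizer of $\omega\ot h_\HH$. Then $e(M_N\ot C_r(\HH))e$ contains a Haar unitary lying in this centralizer.
\item $\ell(C_r(\HH))=|\HH|$.
\item If $\HH$ is non-trivial, the centralizer of $h_\HH$ contains a self-adjoint element of $C_r(\HH)$ whose distribution has no atom of mass greater than $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. Put $\Ncal=M_N\ot\Linf(\HH)$ and $\phi=\omega\ot h_\HH$. The weakly dense subalgebra $M_N\ot\Pol(\HH)$ is spanned by eigenvectors. Suppose that $q$ is a minimal projection of $\Ncal^\phi$. An eigenvector $x\in q\Ncal q$ satisfies $x^*x=\|x\|^2q=xx^*$, so its eigenvalue is $1$. Hence $q\Ncal q=\C q$, which is impossible since $\Ncal$ is diffuse. Thus $\Ncal^\phi$ is diffuse.

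The $\phi$-preserving conditional expectation onto $\Ncal^\phi$ maps $M_N\ot\Pol(\HH)$ into itself. Therefore $e(M_N\ot C_r(\HH))e\cap\Ncal^\phi$ is weakly dense in $e\Ncal^\phi e$, and \cite{Th24} applies.

\medskip

\noindent$(2)$. Use $(1)$ if $\HH$ is infinite, and \cite{CKP23} otherwise.

\medskip

\noindent$(3)$. If $\HH$ is infinite, take the real part of a Haar unitary given by $(1)$. Otherwise every minimal projection of $C(\HH)$ has trace $d_\mu/|\HH|\leq1/2$, and we take a self-adjoint generator of a maximal abelian subalgebra.
\end{proof}

\subsection{Free products}

We collect the results on free products that we use. The hypothesis below is Avitzour's condition.

\begin{theorem}\label{ThmFree}
Let $\Ncal$ be a von Neumann algebra with separable predual and a faithful normal state $\phi$. Assume that $\Ncal$ is generated by two free unital C*-subalgebras $A_1,A_2$ with $\ell(A_1)\geq2$ and $\ell(A_2)\geq3$, and put $A=C^*(A_1,A_2)$.
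\begin{enumerate}
\item $(A,\phi)$ is selfless and $A$ is simple. If $\phi$ is not a trace, $A$ is purely infinite.
\item $\Ncal$ is a full prime factor without Cartan subalgebra, of type ${\rm II}_1$ or ${\rm III}_\lambda$ with $\lambda\neq0$, and $T(\Ncal)=\{t\in\R:\sigma_t^\phi=\id\}$.
\end{enumerate}
\end{theorem}

\noindent Since $\phi$ is faithful, $A$ and $\Ncal$ are the reduced and von Neumann algebraic free products. In $(1)$, simplicity is due to Avitzour \cite{Av82}, selflessness is the main theorem of \cite{FKOP25}, and pure infiniteness follows by \cite[Theorem 3.1]{Ro25}. In $(2)$, factoriality, fullness, the type and the $T$-invariant are given by \cite[Theorem 4.1]{Ue11}. The finite dimensional summand allowed there is absent because $A$ is simple and infinite dimensional. Primeness is proved in \cite{CH10,Ue11}, and absence of Cartan subalgebras in \cite[Theorem A]{BHR14}.

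\medskip

\noindent We also need three facts on selflessness. A selfless tracial C*-algebra has a unique trace, stable rank one and strict comparison \cite[Theorem 3.1]{Ro25}. Its matrix amplifications and their non-zero corners are selfless \cite[Section 4]{Ro25}. A simple purely infinite C*-probability space is selfless \cite[Theorem 3]{Oz25}.

\subsection{Free probability}

We follow \cite{NS06} for scalar-valued free cumulants and \cite{Sp98} for operator-valued ones. Let $E$ be a conditional expectation and $\sigma\in\NC(n)$. The element $E_\sigma(y_1,\dots,y_n)$ is obtained from $y_1\cdots y_n$ by applying $E$ to each block of $\sigma$, starting with the innermost ones. For instance, $\sigma=\{\{1,3\},\{2\},\{4\}\}$ gives $E(y_1E(y_2)y_3)E(y_4)$. The Kreweras complement $\Kr(\pi)$ is the largest partition $\sigma$ of $\{1',\dots,n'\}$ such that $\pi\cup\sigma$ is non-crossing for the order $1<1'<\dots<n<n'$.

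\begin{lemma}\label{LemCompression}
Let $\tau$ be a faithful tracial state on a unital C*-algebra $A$. Let $x=x^*\in A$ be free from a projection $q\neq0,1$, and assume that the distribution of $x$ has no atom of mass greater than $1/2$. Then $C^*(q,qxq)$ contains a unitary of trace zero. If $\tau(q)\leq1/2$, it contains a Haar unitary.
\end{lemma}

\begin{proof}
Put $s=1/\tau(q)>1$ and let $\mu_x$ be the distribution of $x$. The distribution of $s\,qxq$ in $(qAq,s\tau)$ is $\mu=\mu_x^{\boxplus s}$ \cite[Lecture 14]{NS06}. By \cite[Theorem 3.1]{BB04}, every atom of $\mu$ has mass $sm-(s-1)$, where $m$ is the mass of an atom of $\mu_x$. This is at most $1-s/2<1/2$. If $s\geq2$, the distribution function $F$ of $\mu$ is therefore continuous, and $e^{2\pi iF}$ is a Haar unitary.

\medskip

\noindent In general, partition $\R$ into finitely many Borel sets of masses $m_1,\dots,m_k\in(0,1/2)$. Each $m_j$ is smaller than the sum of the others, so there is a non-degenerate planar polygon with these side lengths. That is, $\Phi(\theta)=\sum_jm_je^{i\theta_j}$ vanishes at some $\theta^0\in\R^k$ for which two of the $e^{i\theta^0_j}$ are linearly independent over $\R$. As a function of these two angles, $\Phi$ is a local diffeomorphism at $\theta^0$. By invariance of the degree, every continuous map which is uniformly close enough to $\Phi$ near $\theta^0$ has a zero. This applies to
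$$\theta\mapsto\int\exp\Bigl(i\sum_j\theta_j\chi_j\Bigr)d\mu,$$
where the $\chi_j$ are continuous real functions close in ${\rm L}^1(\mu)$ to the indicator functions of the partition. Functional calculus gives the required unitary.
\end{proof}

\section{Free wreath product and amalgamated free product}\label{SecAmalgam}

\noindent Let $B=\bigoplus_{\xi\in I}\Lcal(V_\xi)$ be a finite dimensional C*-algebra with minimal central projections $z_\xi$. We represent it on $\bigoplus_\xi V_\xi=\C^N$, so that $B$ is the commutant of $\Zcal(B)$ in $M_N$. Fix an action of $\HH$ on $B$, that is, a unital $*$-homomorphism $\beta:B\to B\ot\Pol(\HH)$ with $(\beta\ot\id)\beta=(\id\ot\Delta)\beta$ and $(\id\ot\varepsilon)\beta=\id$. Every action preserves a faithful state, obtained by averaging, so the construction of \cite{FT25} applies.

\begin{definition}[{\cite[Section 3]{FT25}}]
The C*-algebra $C(\WW)$ of $\WW=\GG\wr_{*,\beta}\HH$ is the universal unital C*-algebra with unital $*$-homomorphisms $\iota:C(\HH)\to C(\WW)$ and $\rho:C(\GG)\to B\ot C(\WW)$ such that $\rho(C(\GG))$ commutes with $(\id\ot\iota)\beta(B)$. The map $\iota$ is injective and we omit it. The comultiplication extends that of $\HH$ and satisfies
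\begin{equation}\label{EqCoproduct}
(\id\ot\Delta)\rho(a)=\sum_{(a)}\bigl(\rho(a_{(1)})\ot1\bigr)\,(\beta\ot\id)\rho(a_{(2)}),\qquad a\in\Pol(\GG).
\end{equation}
\end{definition}

\noindent The algebras $\Zcal(B)\ot1$ and $\beta(B)$ commute, so $\Dcal$ is a quotient of $\Zcal(B)\ot B$. For $s=(\xi,\eta)\in I^2$, put $z_s=(z_\xi\ot1)\beta(z_\eta)$. The non-zero $z_s$ are the minimal central projections of $\Dcal$.

\begin{proposition}\label{PropFull}
The inclusion of $M_N\ot C(\HH)$ and the map $d\ot a\mapsto d\rho(a)$ induce an isomorphism
$$\bigl(M_N\ot C(\HH)\bigr)\underset{\Dcal}{*}\bigl(\Dcal\ot C(\GG)\bigr)\simeq M_N\ot C(\WW),$$
where the left-hand side is the full amalgamated free product.
\end{proposition}

\begin{proof}
The left-hand side contains $M_N$ unitally, so it has the form $M_N\ot C$. For a unital C*-algebra $C'$, unital $*$-homomorphisms $C\to C'$ correspond to $*$-homomorphisms $M_N\ot C\to M_N\ot C'$ which are the identity on $M_N\ot1$. These correspond to pairs of unital $*$-homomorphisms $\iota':C(\HH)\to C'$ and $\rho':C(\GG)\to M_N\ot C'$ such that the range of $\rho'$ commutes with $\Zcal(B)\ot1$ and with $(\id\ot\iota')\beta(B)$. The first condition says that $\rho'$ takes values in $B\ot C'$. So $C$ has the universal property of $C(\WW)$.
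\end{proof}

\noindent We now construct the conditional expectation onto $\Dcal$. The maps $\gamma_t=(\id\ot f_{it})\beta$ form a continuous one-parameter group of $*$-automorphisms of $B$. Hence $\gamma_t=\Ad(R^{-it})$ for a positive invertible $R\in B$ with $\Tr(R)=1$. If $\HH$ is of Kac type we take $R=1/N$. Choose orthonormal bases of the $V_\xi$ in which $R$ is diagonal, with entries $R_i$, and let $e_{ij}$ be the corresponding matrix units of $M_N$. Put
$$\omega=\Tr(R\,\cdot),\qquad\varphi=\omega\ot h_\HH,\qquad P_0=M_N\ot\Pol(\HH),\qquad d^\xi_{ij}=(z_\xi\ot1)\beta(e_{ij})\quad(e_{ij}\in B).$$
Let $\Pcal$ be the set of non-zero $d^\xi_{jj}$. These are minimal projections of $\Dcal$, and their sum is $1$.

\begin{lemma}\label{LemExpectation}
The modular group of $\varphi$ on $M_N\ot\Linf(\HH)$ satisfies $\sigma_t^\varphi\circ\beta=\beta\circ\gamma_t$ and fixes every element of $\Pcal$. There is a $\varphi$-preserving faithful normal conditional expectation onto $\Dcal$, given by
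$$E(y)=\sum_{d^\xi_{ij}\neq0}\frac{\varphi(d^\xi_{ji}\,y)}{\varphi(d^\xi_{jj})}\,d^\xi_{ij}.$$
Moreover, $P_0^\circ=P_0\cap\ker E$ satisfies $(\id\ot\Delta)(P_0^\circ)\subset P_0^\circ\ot\Pol(\HH)$.
\end{lemma}

\begin{proof}
The formula for $\sigma^\HH$ gives $(\id\ot\sigma_t^\HH)\beta=(\gamma_t\ot\id)\beta\gamma_t$. Since $\sigma_t^\varphi=\Ad(R^{it})\ot\sigma_t^\HH$, we get $\sigma_t^\varphi\beta=\beta\gamma_t$. Also $\sigma^\varphi$ fixes $z_\xi\ot1$ and $\gamma$ fixes $e_{jj}$. Thus $\sigma^\varphi$ preserves $\Dcal$ and fixes the elements of $\Pcal$, and $E$ exists by Takesaki's theorem. The non-zero $d^\xi_{ij}$ form a system of matrix units of $\Dcal$ whose diagonal lies in the centralizer. They are therefore an orthogonal basis, which gives the formula for $E$.

\medskip

\noindent The map $\alpha=\id\ot\Delta$ is a $\varphi$-preserving coaction on $P_0$. Since $\alpha\beta=(\beta\ot\id)\beta$, we have $\alpha(\Dcal)\subset\Dcal\ot\Pol(\HH)$. For $d\in\Dcal$, write $\alpha(d)=\sum d_{(0)}\ot d_{(1)}$, so that $d\ot1=\sum\alpha(d_{(0)})(1\ot S(d_{(1)}))$. For $y\in P_0^\circ$ we obtain
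$$(\varphi\ot\id)\bigl((d^*\ot1)\alpha(y)\bigr)=\sum\varphi(d_{(0)}^*y)\,S(d_{(1)})^*=0.$$
Hence $(E\ot\id)\alpha(y)=0$.
\end{proof}

\noindent Let $z$ be a central projection of $\Dcal$. A \emph{$z$-word} is a product
$$y_0\,z\rho(a_1)\,y_1\cdots z\rho(a_n)\,y_n,\qquad n\geq1,$$
with $a_k\in\Pol(\GG)\cap\ker h_\GG$, $y_0,y_n\in P_0$ and $y_1,\dots,y_{n-1}\in P_0^\circ$. For $z=1$ we simply say \emph{word}. Since $P_0^\circ$ is a $\Dcal$-bimodule, every $z$-word is a word.

\begin{lemma}\label{LemWords}
The $*$-algebra generated by $P_0$ and $z\rho(\Pol(\GG))$ is spanned by $P_0$ and the $z$-words.
\end{lemma}

\begin{proof}
Consider a product of the above form with arbitrary $a_k\in\Pol(\GG)$ and $y_k\in P_0$. Split off $h_\GG(a_k)1$ from each $a_k$, and $E(y_k)$ from each $y_k$ with $0<k<n$. One of the resulting terms is a $z$-word. All the others can be shortened, because $\Dcal$ commutes with $z\rho(\Pol(\GG))$. We conclude by induction on $n$.
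\end{proof}

\section{The Haar state}

\noindent This section completes the proof of Theorem \ref{ThmA}. Consider the von Neumann algebraic amalgamated free product
$$\Mcal=\bigl(M_N\ot\Linf(\HH),E\bigr)\underset{\Dcal}{*}\bigl(\Dcal\ot\Linf(\GG),\id\ot h_\GG\bigr),$$
and let $\Ecal$ be its canonical faithful normal conditional expectation onto $M_N\ot\Linf(\HH)$. Let $\Acal\subset\Mcal$ be the C*-algebra generated by $P=M_N\ot C_r(\HH)$ and $\Dcal\ot C_r(\GG)$. This is the reduced amalgamated free product.

\begin{theorem}\label{ThmReduced}
Proposition \ref{PropFull} induces isomorphisms $\Mcal\simeq M_N\ot\Linf(\WW)$ and $\Acal\simeq M_N\ot C_r(\WW)$, under which $\varphi\circ\Ecal=\omega\ot h_\WW$.
\end{theorem}

\begin{proof}
Write $\Mcal=M_N\ot M$. Proposition \ref{PropFull} gives a $*$-homomorphism $\lambda:C(\WW)\to M$ such that $\id\ot\lambda$ has range $\Acal$. Since $\Ecal$ is $M_N$-bimodular, $\Ecal=\id\ot E_\HH$ for a faithful normal conditional expectation $E_\HH:M\to\Linf(\HH)$. The state $h_\HH\circ E_\HH$ is faithful and normal, and $\lambda$ has weakly dense range. It therefore suffices to show that $h=h_\HH\circ E_\HH\circ\lambda$ is the Haar state, that is, $(h\ot\id)\Delta=h(\cdot)1$.

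\medskip

\noindent By Lemma \ref{LemWords}, it is enough to check that
$$(\id\ot h\ot\id)(\id\ot\Delta)(w)=(\id\ot h)(w)\ot1$$
when $w\in P_0$ and when $w$ is a word. The first case is the invariance of $h_\HH$. By freeness, $\Ecal\circ(\id\ot\lambda)$ vanishes on words, hence so does $\id\ot h$.

Let $w$ be a word and apply $\id\ot\Delta$ to each of its letters. By Lemma \ref{LemExpectation}, a letter in $P_0^\circ$ is sent into $P_0^\circ\ot C(\WW)$. If $h_\GG(a)=0$, we may choose all $a_{(1)}$ in $\ker h_\GG$. Then \eqref{EqCoproduct} shows that $\rho(a)$ is sent to a sum of terms $\rho(a')d\ot x$ with $h_\GG(a')=0$, $d\in\Dcal$ and $x\in C(\WW)$. Absorbing each $d$ into the next letter, we see that $(\id\ot\Delta)(w)$ is a sum of terms $w'\ot x$ with $w'$ a word. So both sides vanish.
\end{proof}

\noindent From now on we make these identifications and write $\varphi$ for $\omega\ot h_\WW$. This state vanishes on words. Its modular group restricts to those of the two free factors, so
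\begin{equation}\label{EqRho}
\varphi(d\rho(a))=\varphi(d)h_\GG(a),\qquad\sigma_t^\varphi(\rho(a))=\rho(\sigma_t^\GG(a))\qquad(d\in\Dcal,\ a\in\Linf(\GG)).
\end{equation}
The next proof is an operator-valued form of the computation of alternating moments in \cite[Lecture 14]{NS06}.

\begin{proof}[End of the proof of Theorem \ref{ThmA}]
Put $y_k=e_{j_ki_{k+1}}\ot b_k$, with $i_{n+1}=i_1$. Then
$$\rho(a_1)y_1\cdots\rho(a_n)y_n=\sum_ie_{ii_1}\ot\nu_{ij_1}(a_1)b_1\,\nu_{i_2j_2}(a_2)b_2\cdots\nu_{i_nj_n}(a_n)b_n.$$
So the left-hand side of \eqref{EqMoments} is $R_{i_1}^{-1}\varphi(\rho(a_1)y_1\cdots\rho(a_n)y_n)$.

Let $\kappa^\Dcal$ denote the $\Dcal$-valued free cumulants of $E\circ\Ecal$. For $d_k\in\Dcal$ we have $E\Ecal(\rho(a_1)d_1\cdots\rho(a_m)d_m)=h_\GG(a_1\cdots a_m)d_1\cdots d_m$. M\"obius inversion gives
$$\kappa_m^\Dcal(\rho(a_1)d_1,\dots,\rho(a_m)d_m)=\kappa_m^{h_\GG}(a_1,\dots,a_m)\,d_1\cdots d_m.$$
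Thus, in a nested cumulant, a block of letters $\rho(a_k)$ contributes a scalar and leaves the intermediate elements of $\Dcal$ in place. Mixed cumulants of the two free factors vanish \cite{Sp98}. The moment-cumulant formula therefore yields
\begin{align*}
E\Ecal\bigl(\rho(a_1)y_1\cdots\rho(a_n)y_n\bigr)
&=\sum_{\pi\in\NC(n)}\kappa_\pi^{h_\GG}(a_1,\dots,a_n)\sum_{\sigma\leq\Kr(\pi)}\kappa_\sigma^\Dcal(y_1,\dots,y_n)\\
&=\sum_{\pi\in\NC(n)}\kappa_\pi^{h_\GG}(a_1,\dots,a_n)\,E_{\Kr(\pi)}(y_1,\dots,y_n).
\end{align*}
Applying $\varphi$ proves \eqref{EqMoments}.
\end{proof}

\noindent For the rest of this section, assume that $\beta$ is ergodic. Then $(\id\ot h_\HH)\beta=\psi(\cdot)1$, where $\psi=\Tr(F\,\cdot)$, $F\in B$, is the unique invariant state. The multiplication $m$ of the Hilbert space $(B,\psi)$ is an intertwiner. So $mm^*(1)=\sum_\xi\Tr(z_\xi F^{-1})z_\xi$ is invariant, and equals a scalar $\delta$. For $x\in B$, put $\nu_x(a)=(\psi(x^*\cdot)\ot\id)\rho(a)$.

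\begin{corollary}\label{CorErgodic}
For $x_k\in B$, $a_k\in\Pol(\GG)$ and $b\in\Pol(\HH)$,
$$h_\WW\bigl(\nu_{x_1}(a_1)\cdots\nu_{x_n}(a_n)b\bigr)=h_\HH(b)\sum_{\pi\in\NC(n)}\frac{\kappa_\pi^{h_\GG}(a_1,\dots,a_n)}{\delta^{\,n-|\pi|}}\prod_{\{v_1<\dots<v_m\}\in\pi}\psi\bigl((x_{v_1}\cdots x_{v_m})^*\bigr).$$
\end{corollary}

\noindent For $\beta=\Delta_K$ one has $\psi=h_K$ and $\delta=|K|$, which gives the formula of \cite[Theorem A]{FQ25}.

\begin{proof}
Since $\varphi\circ\beta=\psi$, Lemma \ref{LemExpectation} gives $\sigma^\psi=\gamma$. So $R$ is a multiple of $F^{-1}$ on each block. In particular $F$ is diagonal, and $R_j/\omega(z_\xi)=(\delta F_j)^{-1}$ when $e_{jj}\leq z_\xi$. For $x\in M_N$ and $c\in B$, ergodicity gives $\varphi(\beta(c)^*(z_\xi x\ot1))=\psi(c^*)\omega(z_\xi x)$. It follows that
\begin{equation}\label{EqEScalar}
E(e_{jj}\ot1)=(\delta F_j)^{-1}z_\xi\ot1\quad(e_{jj}\leq z_\xi),\qquad E(e_{ji}\ot1)=0\quad(i\neq j).
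\end{equation}

By conjugate linearity we may take $x_k=e_{i_kj_k}\in B$. Put $b_1=\dots=b_{n-1}=1$ and $b_n=b$, and define $y_k$ as above. For $V=\{v_1<\dots<v_m\}$, set $c_V=\prod_{l<m}(\delta F_{j_{v_l}})^{-1}$ if $j_{v_l}=i_{v_{l+1}}$ for all $l\leq m$, where $v_{m+1}=v_1$. Otherwise set $c_V=0$. We claim that
$$\Theta(\pi)=h_\HH(b)\prod_{V\in\pi}c_V.$$
If $\pi$ has one block, then $\Theta(\pi)=R_{i_1}^{-1}\varphi(E(y_1)\cdots E(y_{n-1})y_n)$ and the claim follows from \eqref{EqEScalar}. Otherwise $\pi$ has a block $V=\{k+1,\dots,k+m\}$ with $k\geq1$. In $\Kr(\pi)$, the points $k+1,\dots,k+m-1$ are singletons, while $k$ and $k+m$ lie in the same block. Merging these $m+1$ points gives $\Kr(\pi\setminus\{V\})$. By \eqref{EqEScalar},
$$y_kE(y_{k+1})\cdots E(y_{k+m-1})y_{k+m}=c_V\,e_{j_ki_{k+m+1}}\ot b_{k+m},$$
so the claim follows by induction.

Finally, $\nu_{e_{ij}}=F_j\nu_{ij}$ and $c_V\prod_{v\in V}F_{j_v}=\delta^{1-m}\psi((x_{v_1}\cdots x_{v_m})^*)$. Substituting in \eqref{EqMoments} gives the result.
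\end{proof}

\noindent In \cite{FQ25}, the smash product structure ensures that these monomials span a dense subspace. We can say exactly when this happens.

\begin{proposition}\label{PropSmash}
Let $\beta$ be ergodic and $\GG$ non-trivial. The elements $\nu_{x_1}(a_1)\cdots\nu_{x_n}(a_n)b$, $n\geq0$, span a dense subspace of $C(\WW)$ if and only if $|\HH|=\dim B$.
\end{proposition}

\begin{proof}
Put $X=\Span\,(M_N\ot1)\beta(B)\subset P_0$, which is a right $\Dcal$-module. For $x,x'\in M_N$ and $c,c'\in B$, the KMS condition gives
$$\varphi\bigl(\beta(c)^*(x^*x'\ot1)\beta(c')\bigr)=\varphi\bigl((x^*x'\ot1)\beta(c'\sigma^\psi_{-i}(c^*))\bigr)=\omega(x^*x')\psi(c^*c').$$
So $\dim X=N^2\dim B$, and $X=P_0$ if and only if $|\HH|=\dim B$. If $X=P_0$, then $P_0\rho(a)\subset\Span\,(M_N\ot1)\rho(a)P_0$, so elements of $\Pol(\HH)$ can be moved to the right in any monomial.

If $X\neq P_0$, choose $0\neq y\in P_0$ orthogonal to $X$, so that $y^*(M_N\ot1)\subset P_0^\circ$. Choose $0\neq a\in\Pol(\GG)\cap\ker h_\GG$, and let $L$ be the span of our monomials. By \eqref{EqEScalar} and the proof of Lemma \ref{LemWords}, $M_N\ot L$ lies in the span of $P_0$ and of the words with $y_0\in M_N\ot1$. Left multiplication by $(y\rho(a))^*$ turns each of these elements into a word. Hence $y\rho(a)$ is orthogonal to $M_N\ot L$, while its squared ${\rm L}^2$-norm is $\varphi(y^*y)h_\GG(a^*a)>0$.
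\end{proof}

\section{Free product corners}

\noindent We return to an arbitrary action. For a central projection $z\in\Dcal$, let $\Acal_z\subset\Acal$ be the C*-algebra generated by $P$ and $z\rho(C_r(\GG))$. For $e\in\Pcal$ with $e\leq z_s$, put
$$\Ccal_e=e\Acal_{1-z_s}e,\qquad\varphi_e=\varphi(e)^{-1}\varphi|_{e\Mcal e}.$$
By \eqref{EqRho}, the map $a\mapsto e\rho(a)$ embeds $C_r(\GG)$ in $e\Acal e$, preserving the states and the modular groups.

\begin{proposition}\label{PropCorner}
The following holds.
\begin{enumerate}
\item For $e\in\Pcal$, the algebras $e\rho(C_r(\GG))$ and $\Ccal_e$ generate $e\Acal e$ and are free with respect to $\varphi_e$.
\item Let $z,z'$ be orthogonal central projections of $\Dcal$. If $x\in\Acal_z$ and $x'\in\Acal_{z'}$ satisfy $\Ecal(x)=\Ecal(x')=0$, then $\varphi(x^*x')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $z,z'$ are orthogonal central projections of $\Dcal$, then $E(zyz')=zE(y)z'=0$. Thus
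\begin{equation}\label{EqOffDiagonal}
zP_0z'\subset P_0^\circ.
\end{equation}

\noindent$(1)$. Choose $v_k\in\Dcal$ with $v_k^*v_k=e$ and $\sum_kv_kv_k^*=z_s$. Then $z_s\rho(a)=\sum_kv_k\,e\rho(a)\,v_k^*$, so $\Acal$ is generated by $\Acal_{1-z_s}$ and $e\rho(C_r(\GG))$. As $e\rho(a)=e\rho(a)e$, compressing a monomial in these generators by $e$ gives a product of elements of $\Ccal_e$ and $e\rho(C_r(\GG))$. This proves generation.

Since $e\Dcal e=\C e$, we have $E=\varphi_e(\cdot)e$ on $eP_0e$. By Lemma \ref{LemWords}, $\Ccal_e\cap\ker\varphi_e$ is therefore the closed span of $eP_0^\circ e$ and of the elements $ewe$, with $w$ a $(1-z_s)$-word. The first and last letters of $ewe$ are $ey_0(1-z_s)$ and $(1-z_s)y_ne$, which lie in $P_0^\circ$ by \eqref{EqOffDiagonal}. Consider an alternating product of these spanning elements and of elements $e\rho(a)$ with $a\in\Pol(\GG)\cap\ker h_\GG$. It is either a word or a single element of $P_0^\circ$, so $\varphi$ vanishes on it.

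\medskip

\noindent$(2)$. By Lemma \ref{LemWords}, we may assume that $x$ is a $z$-word and $x'$ is a $z'$-word. Then $x^*x'$ is a word by \eqref{EqOffDiagonal}.
\end{proof}

\noindent It remains to find orthogonal unitaries in $\Ccal_e$. When $\HH$ is finite, its subalgebra $ePe$ can be one dimensional. We then obtain unitaries from the copies of $C_r(\GG)$ attached to the other blocks of $\Dcal$.

\begin{proposition}\label{PropAvitzour}
If $\GG$ is non-trivial, then $\ell(\Ccal_e)\geq\min(3,r|\HH|)$ for every $e\in\Pcal$.
\end{proposition}

\begin{proof}
If $\HH$ is infinite, then $\ell(\Ccal_e)\geq\ell(ePe)=\infty$ by Lemma \ref{LemUnitaries}. Assume that $\HH$ is finite. Then $P=\bigoplus_\mu\Lcal(\C^N\ot H_\mu)$ is contained in $\Mcal^\varphi$, and a minimal projection in the block $\mu$ has trace $d_\mu/(N|\HH|)$.

Through $\beta$, each $V_\xi\ot H_\mu$ is a $B$-module. Let $n^\mu_{(\xi,\eta)}$ be the multiplicity of $V_\eta$ in it. A projection of $\Pcal$ under $z_{(\xi,\eta)}$ has rank $n^\mu_{(\xi,\eta)}$ in the block $\mu$. Every row of the matrix $n^\mu$ is non-zero, so its support $S_\mu\subset I^2$ has at least $|I|$ elements.

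\medskip

\noindent If $|I|=1$, then $r=1$ and $e$ has rank $d_\mu$ in the block $\mu$. So $(ePe,\varphi_e)\simeq(C(\HH),h_\HH)$, and $\ell(\Ccal_e)\geq|\HH|$ by Lemma \ref{LemUnitaries}.

\medskip

\noindent Assume now that $|I|\geq2$, and let $e\leq z_s$. Fix $\mu$ such that the component $q$ of $e$ in the block $\mu$ is non-zero, and put $\ell_\mu=\ell(q\Acal_{1-z_s}q)$. By \eqref{EqSum}, it suffices to prove that $\ell_\mu\geq2$, and that $\ell_\mu=2$ forces $r|\HH|\leq2$. If $n^\mu_s\geq2$, then $qPq$ is a matrix algebra of size at least $2$, and $\ell_\mu\geq4$. So we assume that $n^\mu_s=1$, that is, $qPq=\C q$.

\medskip

\noindent\textbf{Claim 1.} \textit{One has $\ell_\mu\geq|S_\mu|$. Moreover, $\ell_\mu=\infty$ if $\varphi(q)\leq\varphi(e')/2$ for some $e'\in\Pcal$ with $e'\leq z_{s'}$ and $s'\in S_\mu\setminus\{s\}$.}

\medskip

\noindent\textit{Proof of Claim 1.} Let $s'\in S_\mu\setminus\{s\}$ and $e'\in\Pcal$ with $e'\leq z_{s'}$. There is $v\in P$ with $vv^*=q$ and $q':=v^*v\leq e'$. We first find a unitary $u'$ of $q'\Acal_{z_{s'}}q'$ with $u'\in\Mcal^\varphi$ and $\varphi(u')=0$.

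If $q'=e'$, we take $u'$ in $e'\rho(C_r(\GG))$, using Lemma \ref{LemUnitaries}(2). Otherwise, let $x\in C_r(\GG)$ be given by Lemma \ref{LemUnitaries}(3). By Proposition \ref{PropCorner}(1), $q'\in\Ccal_{e'}$ is free from $e'\rho(x)$ in the tracial algebra $e'\Mcal^\varphi e'$. Lemma \ref{LemCompression} gives $u'\in C^*(q',q'\rho(x)q')$, which can be taken to be a Haar unitary if $\varphi(q')\leq\varphi(e')/2$.

Put $u_{s'}=vu'v^*$. It is a unitary of $q\Acal_{z_{s'}}q\subset q\Acal_{1-z_s}q$ lying in $\Mcal^\varphi$, with the same distribution as $u'$. This proves the second assertion. Since $\Ecal(u_{s'})\in qPq=\C q$ and $\varphi(u_{s'})=0$, we have $\Ecal(u_{s'})=0$. By Proposition \ref{PropCorner}(2), the unitaries $q$ and $u_{s'}$, $s'\in S_\mu\setminus\{s\}$, are pairwise orthogonal. This proves Claim 1, and in particular $\ell_\mu\geq2$.

\medskip

\noindent\textbf{Claim 2.} \textit{If $\ell_\mu=2$, then $r|\HH|\leq2$.}

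\medskip

\noindent\textit{Proof of Claim 2.} By Claim 1, $|I|=2$ and $S_\mu=\{s,s'\}$. With the above notation, $\varphi(q')>\varphi(e')/2$, so $n^\mu_{s'}=1$. Each row of $n^\mu$ thus has a single non-zero entry, equal to $1$. Hence both modules $V_\xi\ot H_\mu$ are irreducible. Taking $V_\xi$ of maximal dimension shows that $d_\mu=1$. So no non-zero projection of $P$ has smaller trace than $q'$. As $\varphi(e'-q')<\varphi(q')$, we get $e'=q'$.

Write $s'=(\xi,\eta)$. We have shown that $V_\eta\simeq V_\xi\ot H_\mu$ and that $n^{\mu'}_{s'}=0$ for $\mu'\neq\mu$. Hence $\dim\Hom_B(V_\eta,V_\xi\ot Y)=\dim\Hom(H_\mu,Y)$ for every finite dimensional $C(\HH)$-module $Y$. For any two such modules $X,Y$, Frobenius reciprocity gives
\begin{align*}
\dim\Hom_B(V_\xi\ot H_\mu\ot X,V_\xi\ot Y)&=\dim\Hom_B(V_\eta,V_\xi\ot Y\ot\overline X)\\
&=\dim\Hom(H_\mu,Y\ot\overline X)=\dim\Hom(H_\mu\ot X,Y).
\end{align*}
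Since $d_\mu=1$, every module has the form $H_\mu\ot X$. So $Y\mapsto V_\xi\ot Y$ sends inequivalent irreducible $C(\HH)$-modules to inequivalent irreducible $B$-modules. Thus $C(\HH)$ has at most two irreducible modules.

If it has one, then $r|\HH|=r\leq2$. Otherwise let $X$ be the non-trivial one, of dimension $d$. The trivial module occurs once in $X\ot\overline X$, so $d^2=1+kd$ for some integer $k$. Hence $d=1$ and $|\HH|=2$. Finally $V_\xi\ot X\not\simeq V_\xi$, so $\beta(z_\xi)\neq z_\xi\ot1$ and $r=1$.
\end{proof}

\begin{corollary}\label{CorCorner}
Under \eqref{EqHyp}, the conclusions of Theorem \ref{ThmFree} hold for $A=e\Acal e$, $\Ncal=e\Mcal e$ and $\phi=\varphi_e$, for every $e\in\Pcal$.
\end{corollary}

\begin{proof}
Condition \eqref{EqHyp} says that $|\GG|$ and $r|\HH|$ are at least $2$, and that one of them is at least $3$. Apply Lemma \ref{LemUnitaries}(2) and Propositions \ref{PropCorner} and \ref{PropAvitzour}.
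\end{proof}

\section{Operator algebras of the free wreath product}

\noindent Theorem \ref{ThmB} is the union of Theorems \ref{ThmVN} and \ref{ThmCstar} below.

\subsection{The von Neumann algebra}

\begin{theorem}\label{ThmVN}
Assume \eqref{EqHyp}. Then $\Zcal(\Linf(\WW))=\Zcal_\beta$. Let $p\in\Zcal_\beta$ be a minimal projection and put $\tilde p=1\ot p$. Then $\Linf(\WW)p$ is a full prime factor without Cartan subalgebra, and
$$T(\Linf(\WW)p)=\bigl\{t\in\R:\sigma_t^\GG=\id\text{ and }\sigma_t^\varphi|_{P\tilde p}=\Ad(w)\text{ for a unitary }w\in\Dcal\tilde p\bigr\}.$$
If $\HH$ is of Kac type, this set is $\{t\in\R:\sigma_t^\GG=\id\}$. The factor $\Linf(\WW)p$ is of type ${\rm II}_1$ if $\GG$ and $\HH$ are of Kac type, and of type ${\rm III}_\lambda$ with $\lambda\neq0$ otherwise.
\end{theorem}

\begin{proof}
If $c\in\Zcal_\beta$, then $1\ot c$ commutes with $P$. It lies in $\Dcal$, so it also commutes with the range of $\rho$. Thus $c$ is central. Conversely, let $c\in\Zcal(\Linf(\WW))$. By Corollary \ref{CorCorner}, $(1\ot c)e\in\Zcal(e\Mcal e)=\C e$ for every $e\in\Pcal$. Summing over $\Pcal$ gives $1\ot c\in\Dcal$. In particular $c\in\Pol(\HH)$, and $c\in\Zcal_\beta$.

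\medskip

\noindent The projection $\tilde p$ is central in $\Dcal$, so it is the sum of a subset $\Pcal_p\subset\Pcal$. The algebras $\Linf(\WW)p$ and $e\Mcal e$, $e\in\Pcal_p$, are non-zero corners of the factor $\Mcal\tilde p$. If one $e\Mcal e$ is of type ${\rm III}$, all these factors are isomorphic. Otherwise $\tilde p$ is a finite sum of finite projections, and they are ${\rm II}_1$-factors which are amplifications of each other. In both cases the type, fullness, primeness and absence of Cartan subalgebras pass from $e\Mcal e$ to $\Linf(\WW)p$.

\medskip

\noindent We have $t\in T(\Linf(\WW)p)$ if and only if $\sigma_t^\varphi$ is inner on $\Mcal\tilde p$. Suppose that it is implemented by a unitary $w\in\Mcal\tilde p$, and let $e\in\Pcal_p$. Then $w$ commutes with $e$, and $we$ implements $\sigma_t^{\varphi_e}$. By Corollary \ref{CorCorner}, $\sigma_t^{\varphi_e}=\id$. Hence $\sigma_t^\GG=\id$ and $we\in\C e$. Therefore
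\begin{equation}\label{EqInner}
w\in\Span\Pcal_p\subset\Dcal\tilde p.
\end{equation}
Conversely, suppose that $\sigma_t^\GG=\id$ and that a unitary $w\in\Dcal\tilde p$ implements $\sigma_t^\varphi$ on $P\tilde p$. As $w$ commutes with the range of $\rho$, it implements $\sigma_t^\varphi$ on $\Mcal\tilde p$ by \eqref{EqRho}. This proves the formula for $T$. If $\HH$ is of Kac type, then $\sigma^\varphi$ is trivial on $P$.

\medskip

\noindent If $\GG$ and $\HH$ are of Kac type, then $\sigma^\varphi$ is trivial on $\Mcal$, so the factor is of type ${\rm II}_1$. Conversely, suppose that it is of type ${\rm II}_1$. Its $T$-invariant is $\R$, so $\GG$ is of Kac type. By \eqref{EqInner}, each $\sigma_t^\varphi$ acts as a scalar on $e\Mcal e'$ for all $e,e'\in\Pcal_p$. So $\sigma^\varphi$ has finitely many eigenvalues on $\Mcal\tilde p$, which contains $1\ot\Linf(\HH)p$. By Lemma \ref{LemEigen}, $\HH$ is of Kac type.
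\end{proof}

\subsection{The reduced C*-algebra}

\begin{theorem}\label{ThmCstar}
Assume \eqref{EqHyp}. Then $\Zcal(C_r(\WW))=\Zcal_\beta$. For every minimal projection $p\in\Zcal_\beta$, the algebra $C_r(\WW)p$ is simple, and selfless for the state $h_\WW(p)^{-1}h_\WW$. If $\GG$ and $\HH$ are of Kac type, it has a unique trace, stable rank one and strict comparison. Otherwise it is purely infinite.
\end{theorem}

\begin{proof}
The assertion on the center follows from Theorem \ref{ThmVN}, since $\Zcal_\beta\subset C_r(\WW)$. Let $J$ be a non-zero closed ideal of $\Acal\tilde p=M_N\ot C_r(\WW)p$. It is weakly dense in the factor $\Mcal\tilde p$, so $eJe\neq0$ for every $e\in\Pcal_p$. As $e\Acal e$ is simple, $e\in J$. Summing gives $\tilde p\in J$. Thus $\Acal\tilde p$ and $C_r(\WW)p$ are simple.

\medskip

\noindent Fix $e\in\Pcal_p$. It is a full projection of the unital C*-algebra $\Acal\tilde p$, so $C_r(\WW)p$ is isomorphic to a corner of a matrix algebra over $e\Acal e$. In the Kac case, $e\Acal e$ is tracial and selfless by Corollary \ref{CorCorner}. Hence so is $C_r(\WW)p$, and the stated properties follow from the facts recalled after Theorem \ref{ThmFree}.

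In the other case, $e\Mcal e$ is of type ${\rm III}$ by Theorem \ref{ThmVN}, so $\varphi_e$ is not a trace. Then $e\Acal e$ is purely infinite, and so is $C_r(\WW)p$. It is selfless by \cite[Theorem 3]{Oz25}.
\end{proof}

\subsection{Computing the center}

The last step of the next proof is a known description of the Hopf center; see \cite{CK16}.

\begin{proof}[Proof of Corollary \ref{CorC}]
The action $\beta=\Delta_K$ is ergodic, so $r=1$ and \eqref{EqHyp} holds. Put $Z=\Zcal(C(K))$. The linear map $x\ot y\mapsto(x\ot1)\Delta(y)$ is a bijection of $C(K)\ot C(K)$. It sends $Z\ot C(K)$ onto $\Dcal$, and $(S\ot\id)\Delta(c)$ to $1\ot c$. Since $S(Z)=Z$, we have $1\ot c\in\Dcal$ if and only if $\Delta(c)\in Z\ot C(K)$. Applying $\id\ot\varepsilon$ shows that this condition implies $c\in Z$. Hence
$$\Zcal_\beta=\{c\in C(K):\Delta(c)\in Z\ot C(K)\}.$$
This algebra contains every central Hopf subalgebra, and equals $\C[\Zcal(\Lambda)]$ when $K=\widehat\Lambda$.

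For $c\in\Zcal_\beta$, the element $\Delta(c)$ commutes with $C(K)\ot1$ and with $\Delta(C(K))$, so it is central. Then $(\Delta\ot\id)\Delta(c)=(\id\ot\Delta)\Delta(c)$ commutes with $\Delta(C(K))\ot C(K)$ and with $C(K)\ot1\ot1$, so it lies in $Z\ot Z\ot Z$. It follows that $\Delta(c)\in\Zcal_\beta\ot\Zcal_\beta$. Thus $\Zcal_\beta$ is a sub-bialgebra of a finite dimensional Hopf algebra, hence a Hopf subalgebra.
\end{proof}

\begin{remark}
The center is also easy to compute in the following cases.
\begin{enumerate}
\item Suppose that $\beta$ fixes some $z_\xi$, as it does when $B$ is a matrix algebra. Then $(z_\xi\ot1)\Dcal=\beta(z_\xi B)$ is a factor, so $\Zcal_\beta=\C$. Under \eqref{EqHyp}, $\Linf(\WW)$ is then a full factor and $C_r(\WW)$ is simple.
\item Suppose that $\HH=H$ is a classical compact group, so that it permutes $I$. Then $z_{(\xi,\eta)}=z_\xi\ot1_{\{g\,:\,g\eta=\xi\}}$. Hence $\Zcal_\beta=C(H/H_0)$, where $H_0$ is the open normal subgroup generated by the stabilizers of the points of $I$.
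\end{enumerate}
\end{remark}

\begin{remark}\label{RmkSharp}
Suppose that \eqref{EqHyp} fails. If $|\GG|=1$, then $\WW=\HH$. If $r|\HH|=1$, then $\HH$ is trivial and $B=M_N$, so $\WW=\GG$. The remaining case is $|\GG|=r|\HH|=2$, for which there are three possibilities.
\begin{enumerate}
\item $\HH$ is trivial and $|I|=2$. Then $C(\WW)\simeq\C^2*\C^2$.
\item $\HH=\mathbb Z_2$ exchanges the two blocks of $B$. Then $\Dcal=B\ot C(\HH)$ and $C(\WW)\simeq(\C^2*\C^2)\ot\C^2$.
\item $\HH=\mathbb Z_2$ and $B=M_N$. Then $M_N\ot C(\HH)\simeq\Dcal\ot\C^2$, and Proposition \ref{PropFull} gives $M_N\ot C(\WW)\simeq M_N\ot(\C^2*\C^2)$.
\end{enumerate}
In each of them $C(\WW)$ is infinite dimensional and its irreducible representations have dimension at most $2$. So $\Linf(\WW)$ is of type ${\rm I}$ with infinite dimensional center, and the conclusion of Theorem \ref{ThmB} fails.
\end{remark}

\end{document}
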